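\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=150mm,textheight=240mm,centering]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{nobelingtheorem}{Theorem (N\"obeling)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\gdim}{\operatorname{dim}_{\!G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Bdd}{\mathcal B}
\newcommand{\redH}{\widetilde H}

\title{Dimension of CAT spaces via maps to spheres}
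\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 54F45, 55M25, 20K20}
\keywords{CAT spaces, dimension, mapping degree}

\begin{document}
\begin{abstract}
We give a short proof of Lytchak's theorem that covering dimension and
geometric dimension agree for all spaces with curvature bounded above,
separable or not. The main observation is that top-dimensional homology
classes are detected by the degrees of uniformly Lipschitz maps to the round
sphere.
\end{abstract}
\maketitle

\section{Introduction}

Kleiner \cite{Kleiner} defined the geometric dimension $\gdim X$ of a space
$X$ with curvature bounded above, or CBA space, by counting how often one can
pass to a space of directions. He showed that it agrees with the covering
dimension $\dim X$ when $X$ is separable. Following Gromov
\cite[p.~133]{Gromov}, he conjectured that separability is unnecessary
\cite[p.~412]{Kleiner}. Lytchak \cite{Lytchak} recently confirmed this. The
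purpose of this note is to give a simpler proof of his result.

\begin{maintheorem}\label{thm:main}
Every CBA space $X$ satisfies $\dim X=\gdim X$.
\end{maintheorem}

As in \cite{Lytchak}, we deduce it from a statement on singular homology with
integer coefficients. This statement is also due to Lytchak, and we reprove it
in full.

\begin{maintheorem}\label{thm:free}
Let $n\ge0$ be an integer. If $U\subset V$ are open subsets of a CBA space $X$
with $\gdim X\le n$, then $H_n(V,U)$ is a free abelian group.
\end{maintheorem}

Here is the argument for a $\CAT(1)$ space $X$. Consider the $1$-Lipschitz maps
$X\to\Sn^n$ that send some point $x\notin U$ to the north pole and preserve the
distance from $x$, truncated at $\pi$. Each of them assigns an integer degree
to every class in $H_n(X,U)$. A nonzero class has nonzero degree under one of
these maps: by induction there is a suitable map on a space of directions, and
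we suspend it. On the other hand, the maps are equicontinuous, so the
Arzel\`a--Ascoli theorem allows only finitely many degrees for a given class.
Thus $H_n(X,U)$ is a group of bounded integer-valued functions, and all such
groups are free by a classical theorem of N\"obeling \cite{Nobeling}.

The plan of proving freeness by passing to spaces of directions and applying a
theorem of N\"obeling type is taken from \cite{Lytchak}. There it is carried
out by defining a size of homology classes through chains of controlled mesh,
estimating this size under localization, building norms inductively, and
applying Stepr\={a}ns's theorem on discretely normed groups \cite{Steprans}.
A separate argument then passes from $\CAT(1)$ spaces to CBA spaces. The degree
argument replaces these steps and involves no estimates on chains. Moreover, we
obtain Theorem~\ref{thm:main} from Theorem~\ref{thm:free} by textbook
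obstruction theory. This removes cohomological dimension, the Dold--Thom
theorem, and the extension theorem of \cite{CDMV} from the proof.

The maps we use have precedents. Lipschitz maps onto spheres built from
iterated logarithms occur in the study of geodesically complete spaces; compare
\cite{LytchakJoins,LytchakNagano}. In Euclidean buildings, retractions onto
apartments detect local homology classes in a similar way
\cite[Section~6]{Kramer}.

No result of \cite{Lytchak} is used below. Apart from textbook material, we
rely on theorems of Kleiner \cite{Kleiner} and Kramer \cite{Kramer}, which are
also needed in \cite{Lytchak} and are stated in Section~\ref{sec:prelim}.
Section~\ref{sec:degrees} proves two lemmas about general metric spaces.
Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:free}, and Section~\ref{sec:induction} constructs the maps to
spheres and finishes the proof. For the reader's convenience, the appendix
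recalls a short proof of N\"obeling's theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological notions}\label{subsec:top}
Maps between spaces are continuous. The \emph{carrier} $|z|$ of a singular
chain $z$ is the union of the images of its simplices; it is compact. We write
$B_r(x)$ for an open ball. The unit sphere $\Sn^n\subset\R^{n+1}$ carries the
angular metric; in particular, the two points of $\Sn^0$ are at distance $\pi$.
We fix a pole $p\in\Sn^n$ and regard $\Sn^{n-1}$ as the equator orthogonal
to $p$.

We need the following standard facts. In the first two, $T$ is a metric space.
\begin{enumerate}
\item[(T1)] $\dim T\le n$ if and only if every map from a closed subset of $T$
to $\Sn^n$ extends over $T$ \cite[Section~3.2]{Engelking}.
\item[(T2)] A map $f$ from a closed subset of $T$ to $\Sn^n$ extends over a
neighborhood of that subset. If $f$ is homotopic to the restriction of a map
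$T\to\Sn^n$, then $f$ extends over $T$, by Borsuk's homotopy extension theorem;
see \cite{Hu}.
\item[(T3)] Let $(P,Q)$ be a CW pair and $n\ge1$. If
$H^{q+1}(P,Q;\pi_q(\Sn^n))=0$ for all $q\ge n$, then every map $Q\to\Sn^n$
extends over $P$ \cite[Corollary~4.73]{Hatcher}.
\end{enumerate}

\subsection{CBA spaces}\label{subsec:cba}
Our reference for comparison geometry is \cite{BH}. We take $\CAT(\kappa)$
spaces to be complete; for $\kappa>0$ they may be disconnected. A metric space
$X$ is a \emph{CBA space} if each point has a neighborhood that is
$\CAT(\kappa)$ for some $\kappa$ depending on the point. Open subsets of CBA
spaces are again CBA spaces. Every CBA space is an absolute neighborhood
retract, and therefore has the homotopy type of a CW complex
\cite[Theorems~3.2 and~8.1]{Kramer}.

We say that $L>0$ is \emph{admissible at} $x\in X$ if $B_{\pi/L}(x)$ lies in a
$\CAT(L^2)$ subset of $X$. Equivalently, $1$ is admissible at $x$ after the
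metric is multiplied by $L$. In a $\CAT(1)$ space, $1$ is admissible at every
point. Since $\CAT(\kappa)$ implies $\CAT(\kappa')$ for $\kappa'\ge\kappa$, all
large numbers are admissible at a given point, and we can set
\[
 L(x)=\min\{L\in\{1,2,\dots\}: L\text{ is admissible at }x\}.
\]
If $L$ is admissible at $x$, then $2L$ is admissible at each point of
$B_{\pi/(2L)}(x)$. Hence the function $x\mapsto L(x)$ is bounded on compact
sets.

The completed space of directions $\Sigma_xX$ is $\CAT(1)$
\cite[II.3.19]{BH}. Suppose that $1$ is admissible at $x$. Then $B=B_\pi(x)$
contracts to $x$ along geodesics. Let
$\log_x:B\setminus\{x\}\to\Sigma_xX$ assign to $y$ the initial direction of the
geodesic from $x$ to $y$. Kramer \cite[Theorem~3.5]{Kramer} proved that
$\log_x$ restricts to a homotopy equivalence on the punctured closed ball of
any radius less than $\pi/2$. As $B\setminus\{x\}$ deformation retracts
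radially onto such a punctured ball, $\log_x$ is itself a homotopy equivalence.
For $n\ge1$, excision, the boundary map, and $\log_x$ thus compose to an
isomorphism
\begin{equation}\label{eq:link}
 \ell_x:\ H_n(X,X\setminus\{x\})\cong H_n(B,B\setminus\{x\})
 \cong\redH_{n-1}(B\setminus\{x\})\cong\redH_{n-1}(\Sigma_xX).
\end{equation}

\subsection{Geometric dimension}
One sets $\gdim\varnothing=-1$. A CBA space $X$ has $\gdim X\le0$ if it is
discrete, and $\gdim X\le n$, for $n\ge1$, if $\gdim\Sigma_xX\le n-1$ for all
$x\in X$. By Kleiner's theorem \cite[Theorem~A]{Kleiner}, $\gdim X$ equals the
supremum of $\dim K$ over compact $K\subset X$, and also the supremum of those
$q$ for which $H_q(V,U)\ne0$ for some open sets $U\subset V\subset X$. We only
need the consequences
\begin{gather}
 \gdim X\le\dim X,\label{eq:lower}\\
 H_q(V,U)=0\quad\text{for $q>\gdim X$ and open $U\subset V\subset X$}.
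 \label{eq:vanishing}
\end{gather}
Both pass from $\CAT(\kappa)$ neighborhoods to $X$, so they require neither
completeness of $X$ nor a uniform curvature bound. For \eqref{eq:lower} this is
clear. For \eqref{eq:vanishing}, compactness of carriers lets us assume that
$V$ is the union of $U$ and finitely many open sets, each inside such a
neighborhood. These can be added one at a time, using excision and the exact
sequence of a triple.

\section{Local homology and degrees}\label{sec:degrees}

In this section $T$ is a metric space, $U\subset T$ is open, and $n\ge0$. For
$\alpha\in H_n(T,U)$ and $x\in T\setminus U$, we write $\alpha_x$ for the image
of $\alpha$ in $H_n(T,T\setminus\{x\})$.

\subsection{Localization of top-dimensional classes}
The first lemma and its Mayer--Vietoris proof are well known; compare
\cite{BKS}, \cite[Lemmas~3-2 and~A-5]{Huang}, and
\cite[Section~3.5]{Lytchak}.

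\begin{lemma}\label{lem:local}
Assume that $H_{n+1}(T,W)=0$ for all open $W\subset T$. If
$\alpha\in H_n(T,U)$ and $\alpha_x=0$ for all $x\in T\setminus U$, then
$\alpha=0$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the family of open sets $W\supset U$ such that $\alpha$
maps to zero in $H_n(T,W)$. It is closed under finite intersections, by the
Mayer--Vietoris sequence
\[
 0=H_{n+1}(T,W\cup W')\longrightarrow H_n(T,W\cap W')
 \longrightarrow H_n(T,W)\oplus H_n(T,W').
\]
Let $z$ be a relative cycle representing $\alpha$. For $x\notin U$, the chain
$z$ differs by a boundary from a chain whose carrier misses $x$, and hence
misses a closed neighborhood $D_x$ of $x$. So
$U\cup(T\setminus D_x)\in\mathcal W$. Cover the compact set $|z|\setminus U$ by
the interiors of finitely many of these neighborhoods, say $D_1,\dots,D_m$.
The open set $W=U\cup\bigcup_i\operatorname{int}D_i$ contains $|z|$, so it also
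lies in $\mathcal W$. Therefore $\mathcal W$ contains
$W\cap\bigcap_i\bigl(U\cup(T\setminus D_i)\bigr)=U$.
\end{proof}

\subsection{Polar maps}

\begin{definition}\label{def:polar}
A \emph{polar map} with \emph{center} $x\in T$ and \emph{scale} $L>0$ is an
$L$-Lipschitz map $\varphi:T\to\Sn^n$ such that
\[
 d(p,\varphi(y))=\min\{L\,d(x,y),\pi\}\qquad\text{for all }y\in T.
\]
\end{definition}

Such a map has $\varphi^{-1}(p)=\{x\}$. If $x\notin U$, it therefore induces a
homomorphism
\[
 \deg_\varphi:H_n(T,U)\longrightarrow H_n(\Sn^n,\Sn^n\setminus\{p\})=\Z,
\]
and $\deg_\varphi\alpha=\deg_\varphi\alpha_x$.

\begin{lemma}\label{lem:finite}
Fix $\alpha\in H_n(T,U)$ and $L>0$. As $\varphi$ ranges over the polar maps
$T\to\Sn^n$ with scale $L$ and center outside $U$, the integer
$\deg_\varphi\alpha$ takes only finitely many values.
\end{lemma}

\begin{proof}
Let $z$ be a relative cycle representing $\alpha$. Since $|\partial z|$ is a
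compact subset of $U$, there is $\varepsilon\in(0,\pi)$ with
$L\,d(x,y)\ge\varepsilon$ for all $x\notin U$ and $y\in|\partial z|$. Thus all
the maps in question send $|\partial z|$ outside $B_\varepsilon(p)$.

Suppose that two of them are at uniform distance less than $\varepsilon$ on
$|z|$. Join their restrictions to $|z|$ by the homotopy along shortest arcs in
$\Sn^n$. These arcs are shorter than $\varepsilon$, so the image of
$|\partial z|$ never meets $p$. The two restrictions are therefore homotopic as
maps of pairs $(|z|,|\partial z|)\to(\Sn^n,\Sn^n\setminus\{p\})$, and they give
$\alpha$ the same degree.

By the Arzel\`a--Ascoli theorem, the space of $L$-Lipschitz maps $|z|\to\Sn^n$
is covered by finitely many sets of diameter less than $\varepsilon$. The lemma
follows.
\end{proof}

\section{Reduction}\label{sec:reduction}

\begin{proposition}\label{prop:reduction}
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:free}.
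\end{proposition}

\begin{proof}
Put $n=\gdim X$. By \eqref{eq:lower}, we have to show that $\dim X\le n$. This
is clear if $n=\infty$ or if $X$ is empty or discrete, so let $1\le n<\infty$.
We verify the condition in (T1). Let $A\subset X$ be closed. By (T2), a given
map $A\to\Sn^n$ is the restriction of a map $f:U\to\Sn^n$ with $U\supset A$
open.

Take a CW approximation $g:(P,Q)\to(X,U)$; see \cite[Section~4.1]{Hatcher}.
Since $X$ and $U$ have CW homotopy type, the weak equivalences $g:P\to X$ and
$g|_Q:Q\to U$ are homotopy equivalences. By the five lemma,
$H_*(P,Q)\cong H_*(X,U)$. For every abelian group $G$, the universal
coefficient theorem gives
\[
 H^{q+1}(P,Q;G)\cong
 \Hom\bigl(H_{q+1}(X,U),G\bigr)\oplus\Ext\bigl(H_q(X,U),G\bigr).
\]
This group vanishes for all $q\ge n$, by \eqref{eq:vanishing} and because
$H_n(X,U)$ is free. By (T3), the map $f\circ g|_Q$ extends to a map
$F:P\to\Sn^n$.

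Let $h:X\to P$ be a homotopy inverse of $g$. Then
$F\circ h\circ g|_Q\simeq F|_Q=f\circ g|_Q$. As $g|_Q$ is a homotopy
equivalence, $F\circ h|_U\simeq f$. Hence $f|_A$ extends over $X$ by (T2).
\end{proof}

\section{Induction}\label{sec:induction}

We now show that a CBA space has enough polar maps to detect its
top-dimensional homology.

\subsection{Suspension}
Let $X$ be a CBA space in which $1$ is admissible at $x$. Let $n\ge1$ and let
$\psi:\Sigma_xX\to\Sn^{n-1}$ be $1$-Lipschitz. Put $r(y)=\min\{d(x,y),\pi\}$
and define $\widehat\psi:X\to\Sn^n$ by
\begin{equation}\label{eq:suspension}
 \widehat\psi(y)=\cos r(y)\cdot p+\sin r(y)\cdot\psi(\log_xy),
\end{equation}
where the second term is omitted if $r(y)\in\{0,\pi\}$.

\begin{lemma}\label{lem:suspension}
The map $\widehat\psi$ is polar with center $x$ and scale $1$.
\end{lemma}

\begin{proof}
By construction, $d(p,\widehat\psi(y))=r(y)$. Let $y,y'\in X$ and put
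$D=d(\widehat\psi(y),\widehat\psi(y'))$. We must show that $D\le d(y,y')$. If
one of the two images is $\pm p$, then $D=|r(y)-r(y')|\le d(y,y')$. So assume
that $y,y'\in B_\pi(x)\setminus\{x\}$.

If $r(y)+r(y')+d(y,y')\ge2\pi$, the triangle inequality through $-p$ gives
\[
 D\le2\pi-r(y)-r(y')\le d(y,y').
\]
Otherwise $x,y,y'$ span a triangle of perimeter less than $2\pi$ in a $\CAT(1)$
space. Let $\theta$ be the angle corresponding to $x$ in its spherical
comparison triangle. The spherical triangle with vertices $p$,
$\widehat\psi(y)$, $\widehat\psi(y')$ also has two sides of lengths $r(y)$ and
$r(y')$, and they enclose the angle
\[
 d(\psi(\log_xy),\psi(\log_xy'))\le\angle_x(y,y')\le\theta.
\]
By the law of cosines, $D\le d(y,y')$.
\end{proof}

\subsection{Inductive step}

\begin{proposition}\label{prop:detection}
Let $X$ be a CBA space with $\gdim X\le n$, where $n\ge0$, and let $L$ be
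admissible at $x\in X$. For every nonzero $\alpha\in H_n(X,X\setminus\{x\})$
there is a polar map $\varphi:X\to\Sn^n$ with center $x$ and scale $L$ such
that $\deg_\varphi\alpha\ne0$.
\end{proposition}

\begin{proof}
We use induction on $n$. After rescaling $X$, we may assume that $L=1$.

If $n=0$, the ball $B_\pi(x)$ is discrete and contractible, so it equals
$\{x\}$. The map sending $x$ to $p$ and all other points to $-p$ is then polar,
and it induces an isomorphism $H_0(X,X\setminus\{x\})\to\Z$.

Let $n\ge1$. The space $\Sigma=\Sigma_xX$ is $\CAT(1)$ and has
$\gdim\Sigma\le n-1$. By \eqref{eq:link}, the class
$\beta=\ell_x\alpha\in\redH_{n-1}(\Sigma)\subset H_{n-1}(\Sigma)$ is nonzero.
By \eqref{eq:vanishing} and Lemma~\ref{lem:local}, applied to the pair
$(\Sigma,\varnothing)$, there is $v\in\Sigma$ with $\beta_v\ne0$. The inductive
hypothesis provides a polar map $\psi:\Sigma\to\Sn^{n-1}$ with center $v$ and
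scale $1$ such that $\deg_\psi\beta=\deg_\psi\beta_v\ne0$. In particular,
$\psi_*\beta\ne0$ in $\redH_{n-1}(\Sn^{n-1})$.

Let $\varphi=\widehat\psi$, which is polar by Lemma~\ref{lem:suspension}.
Identify $\Sigma_p\Sn^n$ with the equator $\Sn^{n-1}$. By
\eqref{eq:suspension}, $\varphi$ maps $B_\pi(x)$ into $B_\pi(p)$, and
$\log_p\circ\,\varphi=\psi\circ\log_x$ on $B_\pi(x)\setminus\{x\}$. Since
excision and the boundary map in \eqref{eq:link} are natural,
\[
 \ell_p(\varphi_*\alpha)=\psi_*(\ell_x\alpha)=\psi_*\beta\ne0.
\]
Hence $\deg_\varphi\alpha\ne0$.
\end{proof}

\subsection{Bounded functions and freeness}
The last ingredient is the following result of \cite{Nobeling}; a proof is
given in the appendix.

\begin{nobelingtheorem}
The bounded integer-valued functions on any set $I$ form a free abelian group
$\Bdd(I)$.
\end{nobelingtheorem}

\begin{proof}[Proof of Theorems~\ref{thm:free} and~\ref{thm:main}]
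The open set $V$ is a CBA space with $\gdim V\le n$, so we may assume that
$V=X$. Let $I$ be the set of all polar maps $X\to\Sn^n$ that have some center
$x\in X\setminus U$ and scale $L(x)$, as defined in
Subsection~\ref{subsec:cba}. Consider the homomorphism
\[
 H_n(X,U)\longrightarrow\Z^I,\qquad
 \alpha\longmapsto(\deg_\varphi\alpha)_{\varphi\in I}.
\]

It is injective. Indeed, if $\alpha\ne0$, then $\alpha_x\ne0$ for some
$x\notin U$, by \eqref{eq:vanishing} and Lemma~\ref{lem:local}.
Proposition~\ref{prop:detection} then gives $\varphi\in I$ with
$\deg_\varphi\alpha\ne0$.

Its image lies in $\Bdd(I)$. To see this, represent $\alpha$ by a relative
cycle $z$. If the center $x$ of $\varphi\in I$ is not in $|z|$, then
$\alpha_x=0$ and so $\deg_\varphi\alpha=0$. For centers in the compact set
$|z|$, only finitely many scales $L(x)$ occur, and each of them contributes
finitely many degrees by Lemma~\ref{lem:finite}.

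Thus $H_n(X,U)$ embeds in the free abelian group $\Bdd(I)$, and so it is free.
This proves Theorem~\ref{thm:free}. Theorem~\ref{thm:main} follows by
Proposition~\ref{prop:reduction}.
\end{proof}

\appendix
\section{N\"obeling's theorem}

The basis below is due to Bergman \cite{Bergman}; see also
\cite[Theorem~5.4]{Scholze}.

\begin{proof}[Proof of N\"obeling's theorem]
The group $\Bdd(I)$ is generated by the set $E$ of functions $I\to\{0,1\}$.
Well-order $E$. A \emph{word} is a finite, strictly decreasing sequence in $E$.
The words are well-ordered lexicographically, with a proper initial segment
counting as smaller. Let $[w]$ be the product of the letters of $w$, the empty
product being $1$. Let $R_w$ be the group generated by all $[v]$ with $v<w$.
By transfinite induction, the products $[w]$ with $[w]\notin R_w$ generate
$\Bdd(I)$. They are also linearly independent, as one sees by applying the
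following claim with $J=I$ to the largest word in a relation.

\smallskip
\noindent\emph{Claim.} Let $J\subset I$ and let $k$ be a nonzero integer. If
$k[w]$ agrees on $J$ with an element of $R_w$, then so does $[w]$.
\smallskip

We induct on the length of $w$. If $w$ is empty, then $R_w=0$, so $J$ is empty
and there is nothing to prove. Otherwise write $w=(e,u)$, where $e$ is the
first letter. Let $A$ be the unital ring generated by the elements of $E$
smaller than $e$. Then $R_w=A+eR_u$, and $A$ contains $[u]$ and $R_u$. Suppose
that
\[
 ke[u]=a+eb\quad\text{on }J,\qquad a\in A,\quad b\in R_u.
\]
Let $s$ be the indicator function of $\{a\ne0\}$. Since $a$ is a polynomial in
finitely many $e_i<e$, the function $s$ is a sum of products of the functions
$e_i$ and $1-e_i$. Hence $s\in A$. At points of $J$ where $e=0$, we have $a=0$
and so $s=0$. On $J'=J\cap\{e=1,\ s=0\}$ we have $k[u]=b$, so by induction
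$[u]=b'$ on $J'$ for some $b'\in R_u$. Checking the three possible cases
$(e,s)=(0,0),(1,0),(1,1)$, we find that
\[
 [w]=s\,([u]-b')+eb'\quad\text{on }J.
\]
The right-hand side lies in $A+eR_u=R_w$.
\end{proof}

\end{document}
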